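\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\jj}{\vee}
\newcommand{\es}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\jz}{$\set{\jj,0}$}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Dc}{\mathcal{D}_{\mathrm{c}}}
\newcommand{\Dac}{\mathcal{D}_{\mathrm{ac}}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\URPIM}{$\mathrm{URP}_1^-$}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{tha}{Theorem 1}
\newtheorem*{thb}{Theorem 2}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the cube theorem]
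{A short proof of the T\r uma--Wehrung cube theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lattice, semilattice, congruence, almost permutable,
lifting of a diagram, free lattice}
\subjclass{06A12, 06B10, 08A30}

\begin{abstract}
T\r uma and Wehrung constructed two cubes of finite Boolean
semilattices and embeddings. One has no congruence lifting by
lattices with almost permutable congruences. The other has a
lifting by finite lattices, but none by lattices with permutable
congruences.

We show that one cube has all these properties. It is made of the
congruence lattices of free bounded lattices in the variety
generated by $M_3$, so it has a finite lifting by definition. The
negative statement follows from one homomorphism to $M_3$ and a
short argument about five points. The same argument answers a
question of T\r uma and Wehrung on cubes in non-distributive
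varieties.
\end{abstract}

\maketitle

\section*{Introduction}

The finitely generated congruences of an algebra $A$ form a
\jz-semilattice $\Conc A$, which is distributive if $A$ is a
lattice. Dilworth's Congruence Lattice Problem, settled in the
negative by F.~Wehrung \cite{CLP}, asked whether all distributive
\jz-semilattices come from lattices in this way. Representations
of large semilattices are often assembled from compatible
representations of finite ones, so one wants to know which finite
\emph{diagrams} can be lifted through the functor $\Conc$.

For squares, J.~T\r uma \cite{Tuma} obtained liftings by finite
atomistic lattices, and these have permutable congruences. The
main theorem of T\r uma and Wehrung \cite[Theorem~3]{TW} shows
that cubes behave differently. Recall that an algebra has
\emph{almost permutable congruences} if any two of its congruences
satisfy $\alpha\jj\beta=\alpha\beta\cup\beta\alpha$.

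\begin{tha}[T\r uma and Wehrung]
Among the cubes of finite Boolean semilattices and
\jz-embeddings, there is
\begin{enumerate}
\item[(i)] one with no lifting by lattices with almost permutable
congruences;
\item[(ii)] one with a lifting by finite lattices, but with no
lifting by lattices with permutable congruences.
\end{enumerate}
\end{tha}

They prove this in a strong form, where (almost) permutability is
assumed only at the three atoms of the cube. Their cubes, $\Dac$
for (i) and $\Dc$ for (ii), are given by lists of finite sets. The
negative statements are proved with refinement matrices, and (i)
takes four dual pairs of cases. The longest step is the lifting of
$\Dc$, in \cite[Sections 5 and 6]{TW}: the cube is dualized and
then matched, vertex by vertex, with the kernels of five
homomorphisms on a relatively free lattice with seven generators.
P.~R\r u\v zi\v cka, T\r uma, and Wehrung \cite[Section~7]{RTW}
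extended (i) to arbitrary algebras, again by a case analysis
in~$\Dac$.

We prove the following statement. Since permutable congruences
are almost permutable, it contains both parts of Theorem~1, in
the strong form and for arbitrary algebras.

\begin{thb}
There is a cube $\DD$ of finite Boolean semilattices and
\jz-embeddings that has a lifting by finite modular lattices, but
no lifting by algebras in which the three algebras at the atoms
have almost permutable congruences.
\end{thb}

The proof consists of Lemma~\ref{L:Cube}, Lemma~\ref{L:Five}, and
Theorem~\ref{T:NoLift}. We define $\DD$ as the image under $\Conc$
of a cube of finite relatively free lattices, so there is no
lifting to construct. Freeness also provides retractions, which
make the arrows of $\DD$ one-to-one, and it provides enough
homomorphisms to $M_3$ to treat all the cases of \cite{TW} at
once. Our cube is larger than $\Dc$ and $\Dac$, but its
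semilattices never have to be computed. The only outside result
used is the textbook fact that a finite modular lattice has a
Boolean congruence lattice, see~\cite{GLT}.

The ingredients have earlier sources. The congruences $\alpha_i$,
$\beta_i$ of \eqref{Eq:ab}, and the idea of sending pairs of
generators to edges of $M_3$ or $N_5$, are due to M.~Plo\v s\v
cica, T\r uma, and Wehrung \cite{PTW}, who applied them to free
lattices on $\aleph_2$ generators. Distances with values in a
semilattice go back to B.~J\'onsson \cite{Jons} and were brought
to this problem in \cite{RTW}. Both \cite{PTW} and
\cite[Section~3]{RTW} conclude with a computation in the
congruence lattice of an eighteen-element lattice; the two
projections of $\two^2$ replace it here. In the $\aleph_2$
arguments of \cite{TW,RTW}, the alternative between $\alpha\beta$
and $\beta\alpha$ is removed by a pigeonhole argument, which is
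not available with three indices. Instead, we choose the
homomorphism to $M_3$ after the lifting is given. A choice of
this kind also occurs in P.~Gillibert \cite[Section~3]{Gill},
where cubes of products of sublattices of $M_3$ or $N_5$ force
the orientation of chains in a lifting by lattices; the
semilattice maps there need not be embeddings.

Section~\ref{S:Var} is not needed for Theorem~2. It uses the same
five points to answer \cite[Problem~5]{TW} and to recover
the results of \cite[Section~2]{TW} on free bounded lattices.

\section{The cube $\DD$ and its lifting by finite lattices}
\label{S:Cube}

We write $\Theta(x,y)$ for the congruence generated by the pair
$\pair{x,y}$. For a homomorphism $f$, the map $\Conc f$ sends a
congruence to the congruence generated by its image. A
\emph{cube} is a commutative diagram indexed by the subsets of
$3=\set{0,1,2}$. A \emph{lifting} of a cube of semilattices is a
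cube of algebras whose image under $\Conc$ is naturally
isomorphic to it.

Let $M=\set{0,a_0,a_1,a_2,1}$ be the lattice $M_3$, with atoms
$a_0$, $a_1$, $a_2$. Let $F$ be free on six generators $s_i$,
$t_i$ ($i<3$) in the variety of bounded lattices generated
by~$M$. For $X\subseteq3$, let $F_X$ be the sublattice generated
by $0$, $1$, and the $s_i$, $t_i$ with $i\in X$. The lattices
$F_X$ and their inclusions form a cube. We define $\DD$ as its
image under $\Conc$, and we put $S_X=\Conc F_X$.

\begin{lemma}\label{L:Cube}
The lattices $F_X$ are finite and modular, and $\DD$ is a cube of
finite Boolean semilattices and \jz-embeddings.
\end{lemma}

\begin{proof}
The lattice $F$ is isomorphic to the lattice of term functions
$M^6\to M$. So each $F_X$ is finite and modular, and $S_X$ is
Boolean. Sending $s_i$ and $t_i$ to $0$ for $i\notin X$, and
fixing the other generators, we get a retraction of $F$
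onto~$F_X$. Hence every inclusion $F_X\subseteq F_Y$ has a left
inverse, and so does its image under $\Conc$.
\end{proof}

We may therefore identify each congruence of $F_X$ with the
congruence of $F$ that it generates. The $S_X$ become
subsemilattices of $S=\Con F$ with the common largest element
$\one=\Theta(0,1)$, and $S_\es=\set{\zero,\one}$. We put
 \begin{equation}\label{Eq:ab}
 \alpha_i=\Theta(0,s_i)\jj\Theta(t_i,1),\qquad
 \beta_i=\Theta(s_i,t_i).
 \end{equation}
Both belong to $S_{\set{i}}$, and $\alpha_i\jj\beta_i=\one$.

\section{No lifting of $\DD$ has almost permutable congruences}
\label{S:NoLift}

An \emph{$S$-valued distance} on a set $E$ is a symmetric map
$\delta\colon E\times E\to S$ with $\delta(x,x)=\zero$ and
$\delta(x,z)\leq\delta(x,y)\jj\delta(y,z)$. For $\theta\in S$, we
write $x\equiv_\theta y$ if $\delta(x,y)\leq\theta$. This is an
equivalence relation on~$E$.

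\begin{lemma}\label{L:Five}
No set with an $S$-valued distance $\delta$ contains points $u$,
$v$, $y_0$, $y_1$, $y_2$ such that
\begin{enumerate}
\item[(a)] $\delta(u,v)=\one$;
\item[(b)] for each $i$, either
$u\equiv_{\alpha_i}y_i\equiv_{\beta_i}v$ or
$u\equiv_{\beta_i}y_i\equiv_{\alpha_i}v$;
\item[(c)] $\delta(y_i,y_j)\in S_{\set{i,j}}$ for all $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that such points exist. By (b), we can rename $\alpha_i$,
$\beta_i$, in one order or the other, as $\lambda_i$, $\mu_i$, so
that
 \begin{equation}\label{Eq:Paths}
 u\equiv_{\lambda_0}y_0\equiv_{\mu_0}v,\qquad
 u\equiv_{\mu_1}y_1\equiv_{\lambda_1}v,\qquad
 u\equiv_{\lambda_2}y_2\equiv_{\mu_2}v.
 \end{equation}
Note the reversal in the middle. Define a homomorphism of bounded
lattices $h\colon F\to M$ by
 \[
 \pair{h(s_i),h(t_i)}=
 \begin{cases}
 \pair{a_i,1},&\text{if }\pair{\lambda_i,\mu_i}=\pair{\alpha_i,\beta_i},\\
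 \pair{0,a_i},&\text{if }\pair{\lambda_i,\mu_i}=\pair{\beta_i,\alpha_i}.
 \end{cases}
 \]
Either way, $h$ sends the generating pairs of $\lambda_i$ listed
in \eqref{Eq:ab} into $\set{0,a_i}^2$, and those of $\mu_i$ into
$\set{a_i,1}^2$.

For $i\neq j$, $h$ maps $F_{\set{i,j}}$ into the lattice
$\set{0,a_i,a_j,1}\cong\two^2$, which has a congruence with
blocks $\set{0,a_i}$ and $\set{a_j,1}$. Let
$\pi_{ij}\in S_{\set{i,j}}$ be its inverse image in
$F_{\set{i,j}}$. It contains the generating pairs of $\lambda_i$
and $\mu_j$, and it separates $0$ from~$1$, so
 \begin{equation}\label{Eq:Pi}
 \lambda_i\jj\mu_j\leq\pi_{ij}<\one.
 \end{equation}
Two elements of $F_{\set{i,j}}$ have the same image under $h$
exactly when both $\pi_{ij}$ and $\pi_{ji}$ identify them. Hence,
putting $\rho=\ker h$, we have for all $\theta\in S_{\set{i,j}}$
 \begin{equation}\label{Eq:Rho}
 \theta\leq\rho\quad\Longleftrightarrow\quad
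 \theta\leq\pi_{ij}\text{ and }\theta\leq\pi_{ji}.
 \end{equation}

Let $i\in\set{0,2}$. By \eqref{Eq:Paths} and \eqref{Eq:Pi},
 \[
 y_i\equiv u\equiv y_1\pmod{\pi_{i1}}\qquad\text{and}\qquad
 y_i\equiv v\equiv y_1\pmod{\pi_{1i}}.
 \]
So $y_i\equiv_\rho y_1$, by (c) and \eqref{Eq:Rho}. Transitivity
gives $y_0\equiv_\rho y_2$, whence $y_0\equiv_{\pi_{02}}y_2$, by
(c) and \eqref{Eq:Rho} again. Now \eqref{Eq:Paths} and
\eqref{Eq:Pi} yield
 \[
 u\equiv y_0\equiv y_2\equiv v\pmod{\pi_{02}}.
 \]
As $\pi_{02}<\one$, this contradicts (a).
\end{proof}

\begin{theorem}\label{T:NoLift}
If a cube of algebras $\pair{A_X\mid X\subseteq3}$ lifts $\DD$,
then $A_{\set{0}}$, $A_{\set{1}}$, $A_{\set{2}}$ do not all have
almost permutable congruences.
\end{theorem}

\begin{proof}
Suppose that they do. Let $\varepsilon_X\colon\Conc A_X\to S_X$
be the components of the natural isomorphism, and let
$f_X\colon A_X\to A_3$ be the arrows to the top. Then
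$\delta(x,y)=\varepsilon_3(\Theta(x,y))$ defines an $S$-valued
distance on $A_3$, and by naturality
 \begin{equation}\label{Eq:Nat}
 \delta(f_X(x),f_X(y))=\varepsilon_X(\Theta(x,y))\in S_X,
 \quad\text{for all }x,\,y\in A_X.
 \end{equation}
Since $S_\es=\set{\zero,\one}$, we can pick two distinct elements
of $A_\es$, and their images $u$, $v$ in $A_3$ satisfy (a). Let
$u_i$, $v_i$ be their images in $A_{\set{i}}$. The join of the
congruences $\varepsilon_{\set{i}}^{-1}(\alpha_i)$ and
$\varepsilon_{\set{i}}^{-1}(\beta_i)$ is the largest element of
$\Conc A_{\set{i}}$, so it contains $\pair{u_i,v_i}$. By almost
permutability, some $z_i\in A_{\set{i}}$ is congruent to $u_i$
modulo one of the two and to $v_i$ modulo the other. By
\eqref{Eq:Nat}, the points $y_i=f_{\set{i}}(z_i)$ satisfy~(b).
They satisfy (c) as well, because $y_i$ and $y_j$ lie in the
range of $f_{\set{i,j}}$. This contradicts Lemma~\ref{L:Five}.
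\end{proof}

Theorem~2, and with it Theorem~1, is now proved.

\begin{remark}
Two further features of $\Dc$ noted in \cite{TW} can be had in
the same way. First, the top $S$ of $\DD$ may be replaced by any
larger \jz-semilattice, because by \eqref{Eq:Nat} the distances
between the five points still lie in~$S$.

Second, the cube in Theorem~1(ii) can be chosen to have a finite
lifting with three-element chains at the atoms. Take $F$ free on
$s_0$, $s_1$, $s_2$ only, and put $t_i=1$. Lemma~\ref{L:Cube}
holds as before. If the $A_{\set{i}}$ have permutable congruences,
we can choose the $y_i$ so that \eqref{Eq:Paths} holds with
$\pair{\lambda_i,\mu_i}=\pair{\alpha_i,\beta_i}$ for all~$i$. Then
$h$ is the homomorphism $s_i\mapsto a_i$, and the proof is
unchanged.
\end{remark}

\section{Non-distributive varieties; large free lattices}
\label{S:Var}

Let $\VV$ be a non-distributive variety of lattices. It contains
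$M_3$ or the pentagon~$N_5$. From now on $M$ is one of these two
that belongs to $\VV$, and $F$, $F_X$, $S_X$ are defined from it
as in Section~\ref{S:Cube}. We label $N_5$ so that $a_0<a_2$ and
$a_1$ is a complement of both.

Lemma~\ref{L:Cube} remains true for $N_5$, apart from the words
``modular'' and ``Boolean''. In the proof of Lemma~\ref{L:Five},
the only change is that $\set{0,a_0,a_2,1}$ is now a chain. It
still has a congruence with blocks $\set{0,a_0}$ and
$\set{a_2,1}$. So $\pi_{02}$ is defined, it satisfies
\eqref{Eq:Pi}, and $\theta\leq\rho$ implies $\theta\leq\pi_{02}$
for $\theta\in S_{\set{0,2}}$. Nothing else was used about this
pair of indices. Hence Lemma~\ref{L:Five} and
Theorem~\ref{T:NoLift} hold for both choices of $M$, and we get a
positive answer to \cite[Problem~5]{TW}.

\begin{corollary}\label{C:Var}
Every non-distributive variety of lattices contains a cube of
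finite lattices and embeddings whose image under $\Conc$ has no
lifting by algebras with almost permutable congruences.
\end{corollary}

Next let $G$ be a free bounded lattice in $\VV$ on at least
$\aleph_2$ generators. Name the generators $s_i$, $t_i$
($i\in I$), and define $\alpha_i$, $\beta_i\in\Conc G$ by
\eqref{Eq:ab}. Following \cite{PTW}, we reduce to three indices
by a theorem of C.~Kuratowski \cite{Kura}: \emph{if
$|J|\geq\aleph_2$ and $\Phi$ assigns a finite set to each
two-element subset of $J$, then some three-element set
$U\subseteq J$ satisfies $k\notin\Phi(U\setminus\set{k})$ for all
$k\in U$.}

\begin{lemma}\label{L:Large}
Let $J\subseteq I$ with $|J|\geq\aleph_2$. No set with a
$\Conc G$-valued distance $\delta$ contains points $u$, $v$,
$y_i$ \textup($i\in J$\textup) satisfying \textup{(a)} and
\textup{(b)} of Lemma~\textup{\ref{L:Five}}.
\end{lemma}

\begin{proof}
Suppose that such points exist. Each $\delta(y_i,y_j)$ is
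generated by finitely many pairs, whose entries are terms in the
$s_k$, $t_k$ with $k$ in some finite set $\Phi(\set{i,j})$. Take
$U$ as in Kuratowski's theorem, and call its elements $0$, $1$,
$2$. Let $r\colon G\to F$ send $s_i$, $t_i$, for $i<3$, to the
generators of the same name, and the other generators to~$0$.
The $S$-valued distance $(\Conc r)\circ\delta$ still satisfies
(a) and (b), and it satisfies (c) by the choice of~$U$. This
contradicts Lemma~\ref{L:Five}.
\end{proof}

We thus recover \cite[Corollaries 2.3 and 2.5]{TW}. For the
extension of the first assertion below to all algebras,
see~\cite{RTW}.

\begin{corollary}\label{C:Free}
No lattice $L$ with almost permutable congruences satisfies
$\Conc L\cong\Conc G$. Moreover, the refinement property \URPIM\
of \cite{TW} fails in $\Conc G$ at~$\one$.
\end{corollary}

\begin{proof}
Given such an $L$, identify $\Conc L$ with $\Conc G$. Every
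finite subset of $L$ lies in an interval, so $\one=\Theta(u,v)$
for some $u$, $v\in L$. Almost permutability gives points $y_i$,
for $i\in I$, that satisfy (b) for the distance $\Theta$, against
Lemma~\ref{L:Large}.

By its definition, \URPIM\ at $\one$ would provide
$\alpha_i^*\leq\alpha_i$, $\beta_i^*\leq\beta_i$, and
$\gamma_{ij}$ with
 \[
 \alpha_i^*\jj\beta_i^*=\one,\qquad
 \gamma_{ij}\leq\alpha_i^*,\beta_j^*,\qquad
 \alpha_i^*\leq\alpha_j^*\jj\gamma_{ij},\qquad
 \beta_j^*\leq\beta_i^*\jj\gamma_{ij},
 \]
and a splitting of $I$ into two parts, within each of which
$\gamma_{ik}\leq\gamma_{ij}\jj\gamma_{jk}$. One part, $J$, has at
least $\aleph_2$ elements. On distinct points $u$, $v$, $y_i$
($i\in J$), put $\delta(u,v)=\one$, $\delta(u,y_i)=\alpha_i^*$,
$\delta(y_i,v)=\beta_i^*$, and
$\delta(y_i,y_j)=\gamma_{ij}\jj\gamma_{ji}$ for $i\neq j$. The
relations above give the triangle inequalities, and
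Lemma~\ref{L:Large} is contradicted again.
\end{proof}

\section{An open problem}

We have made no attempt to keep $\DD$ small. The top of $\Dac$ is
only $\two^8$, but our argument does not decide whether that cube
has a lifting by lattices, a question raised in~\cite{TW}.

\begin{problem}
What is the least $n$ such that Theorem~2 holds for some cube
with top $\two^n$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{Gill}
P.~Gillibert,
\emph{The possible values of critical points between varieties of
lattices}, J. Algebra \textbf{362} (2012), 30--55;
arXiv:1003.5742.

\bibitem{GLT}
G.~Gr\"atzer,
\emph{General Lattice Theory}, second edition, Birkh\"auser,
Basel, 1998.

\bibitem{Jons}
B.~J\'onsson,
\emph{On the representation of lattices},
Math. Scand. \textbf{1} (1953), 193--206.

\bibitem{Kura}
C.~Kuratowski,
\emph{Sur une caract\'erisation des alephs},
Fund. Math. \textbf{38} (1951), 14--17.

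\bibitem{PTW}
M.~Plo\v s\v cica, J.~T\r uma, and F.~Wehrung,
\emph{Congruence lattices of free lattices in non-distributive
varieties}, Colloq. Math. \textbf{76} (1998), 269--278;
arXiv:math/0501459.

\bibitem{RTW}
P.~R\r u\v zi\v cka, J.~T\r uma, and F.~Wehrung,
\emph{Distributive congruence lattices of congruence-permutable
algebras}, J. Algebra \textbf{311} (2007), 96--116;
arXiv:math/0505381.

\bibitem{Tuma}
J.~T\r uma,
\emph{On the existence of simultaneous representations},
Acta Sci. Math. (Szeged) \textbf{64} (1998), 357--371.

\bibitem{TW}
J.~T\r uma and F.~Wehrung,
\emph{Simultaneous representations of semilattices by lattices
with permutable congruences}, Internat. J. Algebra Comput.
\textbf{11} (2001), 217--246; arXiv:math/0501417. Statement
numbers refer to the arXiv version.

\bibitem{CLP}
F.~Wehrung,
\emph{A solution to Dilworth's congruence lattice problem},
Adv. Math. \textbf{216} (2007), 610--625.

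\end{thebibliography}

\end{document}
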